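# A short proof of the prime orbit theorem for expanding Thurston maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zheng proved a prime orbit theorem for all sufficiently high iterates of an expanding Thurston map with a Hölder weight. We give a short elementary proof, which applies to every iterate, including the map itself. We count preimages of a point by a compactness argument and the maximum principle, and then match preimages with periodic points inside small disks. The proof uses no invariant curve, symbolic coding, orbifold, zeta function or Wiener–Ikehara theorem.

## 1. Introduction

A *Thurston map* is an orientation-preserving branched covering $f\colon S^2\to S^2$ of degree $D\ge2$ whose postcritical set $\operatorname{post}f=\bigcup_{n\ge1}f^n(\operatorname{crit}f)$ is finite. Fix any Jordan curve $\mathcal C\supset\operatorname{post}f$. The *$n$-tiles* are the closures of the components of $S^2\setminus f^{-n}(\mathcal C)$. The map is *expanding* if their diameters tend uniformly to zero. It then has *visual metrics*. We use only that a visual metric induces the topology of $S^2$ and that, in it, $n$-tiles have diameter $O(\theta^n)$ for some $\theta<1$ [BM, Propositions 8.3 and 8.4].

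For a continuous function $\phi\colon S^2\to\mathbb R$, write $S_n\phi=\sum_{j<n}\phi\circ f^j$. Call $\phi$ *eventually positive* if $S_n\phi>0$ for all large $n$. Two functions are *cohomologous* if they differ by $u\circ f-u$ with $u$ real and continuous. For a primitive periodic orbit (a *cycle*) $\tau$, put $\ell_\phi(\tau)=\sum_{y\in\tau}\phi(y)$, and let
$$\pi_{f,\phi}(T)=\#\{\tau:\ell_\phi(\tau)\le T\}.$$
We write $P(f,\cdot)$ for topological pressure and $\operatorname{Li}(y)=\int_2^y du/\log u$.

**Theorem.** *Let $f$ be an expanding Thurston map of degree $D$. Let $\phi\colon S^2\to\mathbb R$ be eventually positive and Hölder continuous for a visual metric $d$. There is a unique real number $s_0$ with $P(f,-s_0\phi)=0$, and $s_0>0$. Let $n\ge1$ be arbitrary, and put $F=f^n$ and $\Phi=S_n\phi$. As $T\to\infty$, the following hold.*

*(i) If $\phi$ is cohomologous to a constant $c$, then $c>0$, $s_0=(\log D)/c$, and*
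$$\pi_{F,\Phi}(T)\sim\frac{D^n}{D^n-1}\cdot\frac{D^{nm}}{m},\qquad m=\Big\lfloor\frac{T}{nc}\Big\rfloor .$$

*(ii) If $\phi$ is not cohomologous to a constant, then*
$$\pi_{F,\Phi}(T)\sim\frac{e^{s_0T}}{s_0T}\sim\operatorname{Li}(e^{s_0T}).$$

### Previous results

Li and Zheng [LZ1, Theorem C] proved this for $n\ge N_f$, where the threshold $N_f$ depends on $f$. They write (i) as
$$\pi_{F,\Phi}(T)\sim\frac{ns_0c\,e^{ns_0c}}{e^{ns_0c}-1}\operatorname{Li}(e^{s_0T})\sim\frac{nD^n}{D^n-1}\cdot\frac{D^{T/c}}{T/c}.$$
This is our formula for $T\in nc\mathbb N$. It must be read along those values, since $\pi_{F,\Phi}$ is constant between them.

Their proof has four stages.

1. Pass to an iterate with an invariant Jordan curve, using [BM, Theorem 15.1].
2. Compare the periodic points and pressure of this iterate with those of three subshifts of finite type, by a detailed case analysis.
3. Exclude the lattice case by studying a non-integrability condition on the universal orbifold cover.
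4. Continue zeta functions analytically and apply the Wiener–Ikehara theorem, following Parry and Pollicott [PP].

To my knowledge this is the only previous proof. Under a stronger hypothesis on $\phi$, there are refinements giving error terms [LZ2] and counts in shrinking intervals [LS]. They use the same framework and the same threshold $N_f$.

### What is new

The proof below avoids all four stages and uses no result of [LZ1] or [PP]. Its inputs are the basic facts (A) and (B) in Section 2, together with textbook topology, analysis and ergodic theory. It also shows that **one can always take $N_f=1$**. Periodic critical points are allowed throughout. We neither need nor recover the analytic continuation of zeta functions obtained in [LZ1].

Two observations make this possible. First, when points are counted with local degree, a pullback of a small disk that lands inside the disk contains exactly as many periodic points as preimages of any given point (Lemma 3). Second, the only obstruction to a renewal theorem for preimages is a continuous circle-valued function on $S^2$, and such a function has a logarithm (Lemma 5).

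Several ideas are borrowed. Deducing a renewal theorem from a Liouville property of Choquet–Deny type is the method of Feller [F, Chapter XI] and Kesten [K]. Counting periodic orbits by local closing goes back to Margulis [M], and doing so through renewal theorems for preimages goes back to Lalley [La]. Local degrees were used as weights for periodic points of these maps by Li [Li1]. Proposition 4 is known for Hölder potentials [Li2, Theorem 5.16]. For completeness we prove it by the classical argument of Ruelle and Walters (see [W1]).

## 2. Pullbacks of small disks

We use expansion only in the following form.

**(A)** *There are $\delta_0,C>0$ and $\theta\in(0,1)$ such that, for all $n\ge0$, every connected set $V$ with $\operatorname{diam}f^n(V)\le\delta_0$ has $\operatorname{diam}V\le C\theta^n$.*

Indeed, by [BM, Lemma 5.29], the sets called $0$-flowers form an open cover of $S^2$, and a connected set whose image under $f^n$ lies in a $0$-flower lies in an $n$-flower. By definition, an $n$-flower is contained in a union of $n$-tiles with a common vertex. So (A) holds for any $\delta_0$ below a Lebesgue number of the cover.

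Decrease $\delta_0$ so that distinct postcritical points are more than $\delta_0$ apart. A *disk* will mean an open set $U\subset S^2$ homeomorphic to the unit disk, with $\operatorname{diam}U\le\delta_0$. An *$n$-pullback* of $U$ is a component of $f^{-n}(U)$.

The critical values of $f^n$ are postcritical, and a disk contains at most one postcritical point. The classification of finite coverings of a punctured disk therefore gives:

**(B)** *If $V$ is an $n$-pullback of a disk $U$, then in suitable coordinates on $V$ and $U$, the map $f^n\colon V\to U$ is the map $z\mapsto z^k$ of the unit disk, for some $k\ge1$. If $U$ contains a postcritical point, that point has coordinate $0$. Otherwise $k=1$.*

**Convention.** In sums, counts and bijections, $f^{-n}(x)$ and $\operatorname{Fix}_n=\{y:f^n(y)=y\}$ are multisets in which $y$ has multiplicity $\deg_{f^n}(y)$, the local degree. Thus $f^{-n}(x)$ always has $D^n$ points. In (B), exactly $k$ of them lie in $V$, for each $x\in U$.

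Let $\psi\colon S^2\to\mathbb R$ be continuous. A disk is *$\varepsilon$-fine for $\psi$* if, for every $n\ge0$, each of its $n$-pullbacks $V$ satisfies
$$\operatorname{diam}V<\varepsilon\qquad\text{and}\qquad\operatorname{osc}_V S_n\psi<\varepsilon,$$
where $\operatorname{osc}$ means supremum minus infimum. Call $\psi$ *regular* if, for each $\varepsilon>0$, all disks of sufficiently small diameter are $\varepsilon$-fine for $\psi$. Linear combinations of regular functions are regular.

**Lemma 1.** *Hölder functions are regular. A function cohomologous to a regular function is regular.*

*Proof.* Let $\rho_n(\delta)$ be the supremum of the diameters of $n$-pullbacks of disks of diameter at most $\delta$. For fixed $n$, we have $\rho_n(\delta)\to0$ as $\delta\to0$. Otherwise a Hausdorff limit of closures of pullbacks would be a continuum of positive diameter on which the finite-to-one map $f^n$ is constant. Since $\rho_n(\delta)\le C\theta^n$, dominated convergence gives
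$$\sum_{n\ge0}\rho_n(\delta)^\alpha\to0\quad\text{as }\delta\to0,\qquad\text{for each }\alpha>0.$$

Let $V$ be an $n$-pullback of a disk $U$ of diameter at most $\delta$. The sum above bounds $(\operatorname{diam}V)^\alpha$. If $\psi$ is $\alpha$-Hölder, it also bounds $\operatorname{osc}_VS_n\psi$ up to the Hölder constant, because $f^j(V)$ lies in an $(n-j)$-pullback of $U$.

Finally, adding $u\circ f-u$ to $\psi$ changes $S_n\psi$ by $u\circ f^n-u$. The oscillation of this function on $V$ is at most $\operatorname{osc}_Uu+\operatorname{osc}_Vu$, which is uniformly small when $\delta$ is small. ∎

**Lemma 2.** *(a) Let $\psi$ be regular and $\varepsilon>0$. There is $\delta>0$ such that, whenever $d(x,x')<\delta$ and $n\ge0$, some bijection $y\mapsto y'$ from $f^{-n}(x)$ to $f^{-n}(x')$ satisfies*
$$d(y,y')<\varepsilon\qquad\text{and}\qquad|S_n\psi(y)-S_n\psi(y')|<\varepsilon.$$

*(b) There is $C'$ such that, for all $x,x'$ and $n$, some bijection from $f^{-n}(x)$ to $f^{-n}(x')$ satisfies $d(y,y')\le C'\theta^n$. In particular, every backward orbit $\bigcup_nf^{-n}(x)$ is dense.*

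*Proof.* If $x$ and $x'$ lie in a common disk, (B) lets us match their preimages inside each pullback. For (a), cover $S^2$ by $\varepsilon$-fine disks and take a Lebesgue number.

For (b), cover $S^2$ by $m$ disks. Any two points are joined by a chain of at most $m$ steps, each within one of these disks. Composing the matchings and using (A) gives $C'=mC$. Taking $x'=f^n(z)$ shows that every point $z$ is within $C'\theta^n$ of $f^{-n}(x)$. ∎

**Lemma 3 (closing).** *Let $n\ge1$, and let $V$ be an $n$-pullback of a disk $U$ with $\overline V\subset U$. For every $x\in U$, the multisets $\operatorname{Fix}_n$ and $f^{-n}(x)$ have the same number of points in $V$.*

*Proof.* Let $g=f^n|_V\colon V\to U$ have degree $k$. We show that $g$ has $k$ fixed points, counted with multiplicity.

*Suppose $V$ contains a postcritical point $q$.* Then $g(q)$ is a postcritical point in $U$, so $g(q)=q$. By (B), $q$ is its own only $g$-preimage, and it has multiplicity $k$.

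The map $g^j\colon g^{-j}(U)\to U$ is proper and open, so it sends each component of its domain onto $U$. Each component therefore contains $q$, and so $g^{-j}(U)$ is connected. By (A), its diameter tends to zero as $j\to\infty$. Every fixed point of $g$ lies in all these sets, and hence equals $q$.

*Suppose $V$ contains no postcritical point.* Then $V$ is a simply connected subset of $U$ without critical values. So $g$ has exactly $k$ inverse branches $\gamma\colon V\to V$, and their images are disjoint. The fixed points of $g$ are those of these branches, and they have multiplicity one.

Each $\gamma(V)$ lies in the compact set $K=g^{-1}(\overline V)\subset V$, so the compact sets $\gamma^j(K)$ are nested. By (A), $\operatorname{diam}\gamma^j(V)\to0$. Thus $\bigcap_j\gamma^j(K)$ is a single point, and it is the unique fixed point of $\gamma$. ∎

## 3. Normalizing the weight

Call a regular function $r$ *normalized* if the operator
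$$Lu(x)=\sum_{y\in f^{-1}(x)}e^{-r(y)}u(y)$$
satisfies $L1=1$. Then $r>0$, because the sum has $D\ge2$ terms. The constant $\log D$ is an example.

**Proposition 4.** *If $\psi$ is regular, then $P(f,\psi)-\psi$ is cohomologous to a normalized function $r$. There is a Borel probability measure $\mu$ with $\int Lu\,d\mu=\int u\,d\mu$ for all bounded Borel functions $u$. Moreover, $P(f,0)=\log D$.*

*Proof.* By Lemma 2(a), the operator $\mathcal Lu(x)=\sum_{y\in f^{-1}(x)}e^{\psi(y)}u(y)$ preserves $C(S^2)$. The Schauder–Tychonoff theorem, applied to $\nu\mapsto\mathcal L^*\nu/\int\mathcal L1\,d\nu$, gives a probability measure $\nu$ and $\lambda>0$ with $\mathcal L^*\nu=\lambda\nu$. If $\psi=0$, then $\lambda=D$.

Put $h_n=\lambda^{-n}\mathcal L^n1$. The functions $\log h_n$ are uniformly equicontinuous by Lemma 2(a). Each has a zero, because $\int h_n\,d\nu=1$. Since $S^2$ is compact and connected, they are uniformly bounded. By Arzelà–Ascoli, a subsequence of the averages $\frac1m\sum_{n<m}h_n$ converges uniformly to a function $h>0$. It satisfies $\mathcal Lh=\lambda h$ and $\int h\,d\nu=1$. Set
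$$r=\log\lambda-\psi+\log h\circ f-\log h,\qquad\mu=h\nu .$$
Then $r$ is regular by Lemma 1, and $Lu=\mathcal L(hu)/(\lambda h)$. So $L1=1$ and $L^*\mu=\mu$. Since $P(f,-r)=P(f,\psi)-\log\lambda$, it remains to show that $P(f,-r)=0$.

*Upper bound.* Cover $S^2$ by disks $U_1,\dots,U_m$ that are $\varepsilon$-fine for $r$, and choose $x_i\in U_i$. Let $E$ be an $(n,\varepsilon)$-separated set. Each $n$-pullback of $U_i$ contains at most one point of $E$ and at least one point of $f^{-n}(x_i)$. Hence
$$\sum_{y\in E}e^{-S_nr(y)}\le e^\varepsilon\sum_iL^n1(x_i)=me^\varepsilon,$$
which gives $P(f,-r)\le0$.

*Lower bound.* We have $L(u\cdot v\circ f)=v\,Lu$. So $\mu$ is $f$-invariant and $\mathbb E_\mu(u\mid f^{-1}\mathcal B)=(Lu)\circ f$, where $\mathcal B$ is the Borel $\sigma$-algebra.

Also $\mu\{y\}=\deg_f(y)e^{-r(y)}\mu\{f(y)\}$, so all preimages of an atom are atoms. Atoms are periodic, by Poincaré recurrence. The backward orbit of an atom would thus lie in one cycle, contrary to Lemma 2(b). Hence $\mu$ has no atoms, and $\deg_f=1$ almost everywhere.

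Take a finite Borel partition $\xi$ into sets on which $f$ is injective. For $B\in\xi$ and almost every $y\in B$, we have $(L\mathbf 1_B)(f(y))=e^{-r(y)}$. Therefore
$$h_\mu(f)\ge H_\mu\Big(\xi\Bigm|\bigvee_{j\ge1}f^{-j}\xi\Big)\ge H_\mu(\xi\mid f^{-1}\mathcal B)=\int r\,d\mu .$$
The variational principle [W2, Theorem 9.10] gives $P(f,-r)\ge h_\mu(f)-\int r\,d\mu\ge0$. ∎

## 4. Counting preimages

In this section $r$ and $\mu$ are as in Proposition 4, and **$r$ is not cohomologous to a constant**.

We use the following *maximum principle*: a real continuous function $w$ with $w\le Lw$ is constant. Indeed, $Lw(x)$ is an average of $w$ over $f^{-1}(x)$ with positive weights. So the closed set where $w$ is maximal contains all preimages of its points, and it is dense by Lemma 2(b).

For a function $H$ on $S^2\times\mathbb R$, put
$$QH(x,t)=\sum_{y\in f^{-1}(x)}e^{-r(y)}H(y,t-r(y)).$$

**Lemma 5.** *Every bounded, uniformly continuous $H\colon S^2\times\mathbb R\to\mathbb R$ with $QH=H$ is constant.*

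*Proof.* A self-map of $S^2$ without fixed points is homotopic to the antipodal map and has degree $-1$. So $f$ has a fixed point $p$. Put $a=r(p)>0$.

*Step 1: $H$ is $a$-periodic in $t$.* Let $W(x,t)=H(x,t)-H(x,t-a)$, so that $QW=W$. The continuous function $w(x)=\sup_tW(x,t)$ satisfies $w\le Lw$, so it is a constant $M$.

The function $M-W$ is nonnegative and fixed by $Q$. Keeping only one term with $y=p$ gives
$$M-W(p,t-a)\le e^a\,\big(M-W(p,t)\big).$$
Given $J\ge1$, choose $t$ with $W(p,t)$ so close to $M$ that $\sum_{j=0}^{J-1}\big(M-W(p,t-ja)\big)\le1$. Telescoping gives
$$JM\le1+H(p,t)-H(p,t-Ja)\le1+2\|H\|_\infty .$$
As $J$ is arbitrary, $M\le0$. The same argument for $-H$ shows that $W=0$.

*Step 2: $H$ is independent of $t$.* For nonzero $b\in\frac{2\pi}a\mathbb Z$, consider the Fourier coefficient $v(x)=\int_0^aH(x,t)e^{ibt}\,dt$. It is continuous and satisfies
$$v(x)=\sum_{y\in f^{-1}(x)}e^{-r(y)}e^{ibr(y)}v(y).$$
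Hence $|v|\le L|v|$, so $|v|$ is constant. Equality in the triangle inequality now gives $v\circ f=e^{ibr}v$.

Suppose $v\ne0$. Since $S^2$ is simply connected, $v=|v|e^{iu}$ for a real continuous function $u$. The continuous function $br-(u\circ f-u)$ takes values in $2\pi\mathbb Z$, so it is constant. This contradicts the assumption on $r$.

All these Fourier coefficients therefore vanish, and $H$ depends only on $x$. Then $H=LH$, and $H$ is constant by the maximum principle. ∎

For a real continuous function $\chi$, define
$$N_x(\chi,T)=\sum_{n\ge0}\ \sum_{\substack{y\in f^{-n}(x)\\ S_nr(y)\le T}}\chi(y),\qquad I(\chi)=\frac{\int\chi\,d\mu}{\int r\,d\mu}.$$
The sum is finite, since $\min r>0$.

**Proposition 6.** *For all $x$ and $\chi$, we have $e^{-T}N_x(\chi,T)\to I(\chi)$ as $T\to\infty$.*

*Proof.* By linearity we may assume $\chi>0$. Separating the term $n=0$ gives
$$N_x(\chi,t)=\chi(x)\mathbf 1_{t\ge0}+\sum_{y\in f^{-1}(x)}N_y(\chi,t-r(y)).\tag{1}$$

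*Step 1: a bound.* Let $R=\max r$. We claim that $N_x(1,t)+1\le e^{t+R}$ for all $x$ and all $t\ge-R$. This is clear for $t<0$. It follows for $t\ge0$ by induction in steps of length $\min r$, because (1) gives
$$N_x(1,t)+1\le2+\sum_{y\in f^{-1}(x)}\big(e^{t+R-r(y)}-1\big)=e^{t+R}+2-D\le e^{t+R}.$$

*Step 2: smoothing.* Put
$$A(x,t)=e^{-t}\int_{-\infty}^tN_x(\chi,s)\,ds .$$
This function vanishes for $t\le0$. By Step 1 it is bounded, and it is Lipschitz in $t$ uniformly in $x$.

Let $\varepsilon>0$. If $d(x,x')$ is small enough, then Lemma 2(a) and the uniform continuity of $\log\chi$ give $N_x(\chi,t)\le e^\varepsilon N_{x'}(\chi,t+\varepsilon)$ for all $t$. Hence $A(x,t)\le e^{2\varepsilon}A(x',t+\varepsilon)$, and likewise with $x$ and $x'$ exchanged. So $A$ is uniformly continuous.

Integrating (1) gives
$$A(x,t)-QA(x,t)=\chi(x)\max(t,0)\,e^{-t}.\tag{2}$$
Now integrate (2) over $t\le T$, and then against $\mu$. Since $L^*\mu=\mu$, we obtain, for $T\ge0$,
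$$\int_{S^2}\int_{T-r(y)}^TA(y,t)\,dt\,d\mu(y)=\int\chi\,d\mu\cdot\int_0^Tte^{-t}\,dt .\tag{3}$$

*Step 3: the limit.* Let $T_j\to\infty$. By Arzelà–Ascoli, a subsequence of the functions $A(x,t+T_j)$ converges locally uniformly to a bounded, uniformly continuous function $H$. By (2), $QH=H$, so $H$ is constant by Lemma 5. By (3), this constant is $I(\chi)$. As the sequence was arbitrary, $A(x,T)\to I(\chi)$.

Finally, $N_x(\chi,\cdot)$ is nondecreasing, so
$$\frac{A(x,T)-e^{-\varepsilon}A(x,T-\varepsilon)}{\varepsilon}\le e^{-T}N_x(\chi,T)\le\frac{e^{\varepsilon}A(x,T+\varepsilon)-A(x,T)}{\varepsilon}.$$
Let $T\to\infty$, and then $\varepsilon\to0$. ∎

## 5. Proof of the theorem

By eventual positivity, the integrals of $\phi$ against invariant probability measures are bounded below by a positive constant. By the variational principle, $s\mapsto P(f,-s\phi)$ is therefore continuous and strictly decreasing, and it tends to $-\infty$ as $s\to\infty$. Its value at $0$ is $\log D>0$. So it has a unique zero $s_0$, and $s_0>0$.

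We first treat $F=f$. Both cases use the next two observations.

### Matching periodic points with preimages

Let $\chi\ge0$ be continuous, with compact support $K$ in a disk $U$. Fix $x\in U$ and $\eta>0$. By (A), for all large $n$, every $n$-pullback $V$ of $U$ that meets $K$ satisfies
$$\overline V\subset U\qquad\text{and}\qquad\operatorname{osc}_V\chi\le\eta .$$
In each such $V$, use Lemma 3 to match the points of $\operatorname{Fix}_n$ bijectively with those of $f^{-n}(x)$. A point of either multiset that lies in $K$ is mapped into $U$ by $f^n$, so it lies in one of these pullbacks. Thus **$\chi$ vanishes at every unmatched point**.

Finitely many such sets $K$ cover $S^2$, so $\operatorname{Fix}_n$ is finite for all large $n$. It is then finite for every $n$, since a point fixed by $f^n$ is fixed by every $f^{jn}$.

### Critical cycles

For a cycle $\tau$, put $\deg\tau=\prod_{y\in\tau}\deg_f(y)$. This equals $1$ except for the finitely many cycles that contain a critical point. For every normalized $r$,
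$$\deg\tau<e^{\ell_r(\tau)}.\tag{4}$$
Indeed, let $x\in\tau$ have period $k$. Then $(\deg\tau)e^{-\ell_r(\tau)}$ is the contribution of $y=x$ to the sum $L^k1(x)=1$. Some other point also contributes, for otherwise the backward orbit of $x$ would be finite, contrary to Lemma 2(b).

### Case (ii)

Apply Proposition 4 to $\psi=-s_0\phi$. It gives a normalized $r$ cohomologous to $s_0\phi$, and hence not cohomologous to a constant. Since $\pi_{f,\phi}(T)=\pi_{f,r}(s_0T)$, we must show that $\pi(T):=\pi_{f,r}(T)\sim e^T/T$. Define
$$Z(\chi,T)=\sum_{n\ge1}\ \sum_{\substack{y\in\operatorname{Fix}_n\\ S_nr(y)\le T}}\chi(y).$$

Take $\chi,U,x,\eta$ as in the matching above, with $U$ $\varepsilon$-fine for $r$. At matched points, the values of $S_nr$ differ by at most $\varepsilon$, and those of $\chi$ by at most $\eta$. At unmatched points, $\chi=0$. Hence
$$N_x(\chi-\eta,T-\varepsilon)-O(1)\le Z(\chi,T)\le N_x(\chi+\eta,T+\varepsilon)+O(1),$$
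where $O(1)$ accounts for the finitely many small values of $n$. Apply Proposition 6, and then let $\eta\to0$:
$$e^{-\varepsilon}I(\chi)\le\liminf_{T\to\infty}e^{-T}Z(\chi,T)\le\limsup_{T\to\infty}e^{-T}Z(\chi,T)\le e^{\varepsilon}I(\chi).$$
By a partition of unity, $r$ is a finite sum of such functions $\chi$. Since $I(r)=1$ and $\varepsilon$ is arbitrary, $Z(r,T)\sim e^T$.

Write $\ell=\ell_r$. Grouping periodic points into cycles gives
$$Z(r,T)=\sum_\tau\ell(\tau)\sum_{1\le j\le T/\ell(\tau)}(\deg\tau)^j .$$
Each of the finitely many cycles with $\deg\tau>1$ contributes $O\big((\deg\tau)^{T/\ell(\tau)}\big)$, which is $o(e^T)$ by (4). Therefore
$$\Psi(T):=\sum_\tau\ell(\tau)\Big\lfloor\frac T{\ell(\tau)}\Big\rfloor\sim e^T .$$

We finish as in the prime number theorem. The nonzero terms of $\Psi(T)$ are those with $\ell(\tau)\le T$, and each lies between $\ell(\tau)$ and $T$. In particular $\pi(T)\le\Psi(T)/\min r=O(e^T)$. For $0<\beta<1$, it follows that
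$$\frac{\Psi(T)}T\le\pi(T)\le\frac{\Psi(T)}{\beta T}+\pi(\beta T)=\frac{\Psi(T)}{\beta T}+O(e^{\beta T}).$$
Letting $T\to\infty$ and then $\beta\to1$ gives $\pi(T)\sim e^T/T$.

### Case (i)

Here $c>0$ by eventual positivity. Since $P(f,-s\phi)=\log D-sc$, we have $s_0=(\log D)/c$.

In the matching above there are at most $D^n$ pairs, and $\eta$ is arbitrary. So
$$\sum_{y\in\operatorname{Fix}_n}\chi(y)=\sum_{y\in f^{-n}(x)}\chi(y)+o(D^n).$$
By Lemma 2(b), this remains true if $x$ is replaced by a base point chosen independently of $\chi$. Summing over a partition of unity shows that $\operatorname{Fix}_n$ has $D^n+o(D^n)$ points, counted with multiplicity.

By (4) with $r=\log D$, each of the finitely many points on critical cycles has multiplicity $o(D^n)$. So $f^n$ has $D^n+o(D^n)$ distinct fixed points. Those of period less than $n$ have period at most $n/2$, and hence number $O(D^{n/2})$. The number of cycles of period $n$ is therefore asymptotic to $D^n/n$.

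Each cycle of period $n$ has $\ell_\phi(\tau)=cn$. With $m=\lfloor T/c\rfloor$, we conclude that
$$\pi_{f,\phi}(T)\sim\sum_{n=1}^m\frac{D^n}n\sim\frac D{D-1}\cdot\frac{D^m}m .$$

### Iterates

The argument used only that $f$ is a Thurston map satisfying (A), and that $\phi$ is regular and eventually positive. These properties pass to $F=f^n$ and $\Phi=S_n\phi$. Indeed, the $j$-pullbacks under $F$ are the $nj$-pullbacks under $f$, and the $j$-th Birkhoff sum of $\Phi$ under $F$ is $S_{nj}\phi$. Moreover, $\deg F=D^n$, and $P(F,-s_0\Phi)=nP(f,-s_0\phi)=0$ [W2, Theorem 9.8].

If $\phi=c+u\circ f-u$, then $\Phi=nc+u\circ F-u$. Conversely, if $\Phi=c'+u\circ F-u$, then
$$n\phi=c'+v\circ f-v,\qquad\text{where }v=S_nu-\sum_{j=1}^{n-1}S_j\phi .$$
So $(F,\Phi)$ falls under the same case as $(f,\phi)$. Applying what we have proved to $(F,\Phi)$ completes the proof. ∎

**Remark.** Hölder continuity was used only in Lemma 1. That proof works equally well if $\phi$ has a nondecreasing modulus of continuity $\omega$ with $\int_0^1\omega(t)\,dt/t<\infty$, since then $\sum_n\omega(C\theta^n)<\infty$. So the theorem also holds for Dini continuous weights.
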